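\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\xb}{\bar{x}}
\newcommand{\yb}{\bar{y}}
\newcommand{\zb}{\bar{z}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{mainA}{Theorem A}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[A Short Proof of the Goldman--Stantchev Theorem]
{Dynamics on the $GL(2,\R)$-Characters of a Once-Punctured Torus:
A Short Proof of the Goldman--Stantchev Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be the group of polynomial automorphisms of $\R^3$ preserving
\[
\kappa(x,y,z)=-x^2-y^2+z^2+xyz-2 .
\]
Goldman and Stantchev proved that $\Gamma$ is ergodic on
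$\kappa^{-1}(c)$ when $-14\le c<2$, and that for $c<-14$ this level set
splits into an open set on which $\Gamma$ acts properly and a complement on
which it is ergodic. We give a short, self-contained proof. Its main step
is a Euclidean algorithm on the pair $(|x|,|y|)$, each round of which lowers
$y^2$ by more than the constant $2-c$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\pi$ be freely generated by $X$ and $Y$, and let it act isometrically
on the hyperbolic plane, with both generators reversing orientation. The
action lifts to a representation in $\operatorname{SL}(2,\C)$ under which
$X$, $Y$, $XY$ have traces $ix$, $iy$, $z$, where $x,y,z$ are real. The
commutator of $X$ and $Y$ then has trace
\[
\kappa(x,y,z)=-x^2-y^2+z^2+xyz-2 .
\]
We call the points of $\R^3$ \emph{characters}. The \emph{modular group}
$\Gamma$ consists of all polynomial automorphisms of $\R^3$ that preserve
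$\kappa$. It acts on each level surface $S_c=\kappa^{-1}(c)$, which we equip
with its Lebesgue measure class. Put
\[
\Omega_0^M=\{z<-2,\ xy+z>2\},\qquad
\Omega^M=\Gamma\,\Omega_0^M,\qquad
\Omega_c^M=\Omega^M\cap S_c .
\]
Our purpose is to give a short proof of the main theorem of Goldman and
Stantchev \cite[Theorem~A]{GS}.

\begin{mainA}
Let $c<2$.
\begin{itemize}
\item If $c\ge-14$, then $\Omega_c^M$ is empty and $\Gamma$ is ergodic on
$S_c$.
\item If $c<-14$, then $\Omega_c^M$ is a nonempty open subset of $S_c$ on
which $\Gamma$ acts properly. Its complement has positive measure, and
$\Gamma$ is ergodic there. Moreover $\Gamma$ acts freely on an invariant open
subset $\Omega_c^*$ of full measure in $\Omega_c^M$. Thus the action is proper
and free on $\Omega_c^*$, and ergodic on $S_c\setminus\Omega_c^*$.
\end{itemize}
\end{mainA}

\begin{remark}
In \cite{GS} freeness is asserted on all of $\Omega_c^M$. A null set must be
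removed, because the symmetry $x\leftrightarrow y$ has a fixed point in
$\Omega_c^M$ for every $c<-14$ (see the proof of Lemma~\ref{L:threshold}).
\end{remark}

The theorem is the nonorientable counterpart of Goldman's theorem on real
characters \cite{G03}; the level $c=-2$ had been studied by Bowditch
\cite{B}. A separate result \cite[Theorem~B]{GS} interprets $\Omega^M$ in
terms of the Fricke space of the once-punctured M\"obius band $M$. This
explains the notation, but we neither use nor reprove it. Goldman, McShane,
Stantchev and Tan \cite{GMST} later treated Theorem~A, along with the levels
$c\ge2$, by means of Bowditch's directed trees.

The main difficulty is to move almost every character into $\Omega_0^M$ or
into the slab $|z|<2$. In \cite{GS} this is done by decreasing the function
$\tau=x^2+y^2+c+2$, a method used again by Tan, Wong and Zhang \cite{TWZ}. The
gain in one step degenerates as $x$ or $y$ tends to $0$. Termination is
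therefore obtained in \cite{GS} from a study of families of hyperbolae, growth
estimates along a tree, and an argument excluding accumulation at the
coordinate planes. We instead hold $y$ fixed and reduce $x$ against it, as in
Euclid's algorithm. When this stops, the formula for the product of the roots
of a quadratic shows that the remainder $x'$ satisfies
\[
(x')^2<y^2-(2-c).
\]
The gain is now a constant, so termination is immediate
(Section~\ref{S:classify}).

The other steps shorten known arguments. Properness
(Section~\ref{S:fricke}) is Klein's ping-pong, played on three sets that
correspond to the types of points in \cite{GS}. Ergodicity on the slab
(Section~\ref{S:ergodic}) uses rotations of ellipses and one further
involution, as in \cite{G97,G03,GS}. We apply that involution only near its
fixed points and then invoke connectedness, in the spirit of Goldman and Xia
\cite{GX}. This treats all $c<2$ at once, with no extrema to compute. Descent
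by exchanging roots goes back to Markoff, and the analogy between trace
reduction and Euclid's algorithm appears, for $\operatorname{PSL}(2,\R)$, in
Gilman \cite{Gi}. No result of these papers is assumed below. We need only
Fubini's theorem, the inverse function theorem, and the ergodicity of
irrational rotations of a circle.

\section{Background and Notation}

\subsection{The Modular Group}
Put $\xb=yz-x$, $\yb=xz-y$ and $\zb=-xy-z$. The polynomial $\kappa$ is
quadratic in each variable, and exchanging roots gives three involutions in
$\Gamma$, the \emph{quadratic reflections}:
\[
Q_x(x,y,z)=(\xb,y,z),\quad Q_y(x,y,z)=(x,\yb,z),\quad Q_z(x,y,z)=(x,y,\zb).
\]
The products of the roots are
\begin{equation}\label{E:vieta}
\begin{gathered}
x\xb=y^2-z^2+\kappa+2,\qquad y\yb=x^2-z^2+\kappa+2,\\
z\zb=-x^2-y^2-\kappa-2 .
\end{gathered}
\end{equation}
The \emph{sign changes}
$(x,y,z)\mapsto(\varepsilon x,\delta y,\varepsilon\delta z)$, where
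$\varepsilon,\delta=\pm1$, and the \emph{transposition} $t(x,y,z)=(y,x,z)$
generate a subgroup $F\subset\Gamma$ of order $8$. It acts faithfully on
$(x,y)$ by signed permutations. Sign changes commute with all three
reflections, and $t$ commutes with $Q_z$ and conjugates $Q_x$ to $Q_y$. Let
$H=F\times\langle Q_z\rangle$, a group of order $16$.

The next lemma is the real form of a theorem of Horowitz \cite{H}, which is
quoted in \cite{GS}. For completeness we include the classical descent on
degrees.

\begin{lemma}\label{L:generators}
Every $\gamma\in\Gamma$ can be written $wh$, where $w$ is a word in
$Q_x,Q_y,Q_z$ and $h\in F$.
\end{lemma}

\begin{proof}
Multiply $\gamma$ on the left by a word that minimizes the sum of the degrees
of its three (nonconstant) components. Let $p$ be a component of greatest
degree $d$, let $q,r$ be the others, and let $\bar p$ replace $p$ under the
corresponding reflection. Then $\deg\bar p\ge d$, and
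\[
p+\bar p=\pm qr,\qquad p\bar p=\pm q^2\pm r^2\pm(\kappa+2).
\]
If $d\ge2$, the second identity forces
$\deg\bar p=\max(\deg q,\deg r)=d$. Then $\deg qr>d$, contradicting the first.
So $\gamma$ is affine.

Now compare terms in $\kappa\circ\gamma=\kappa$. By the cubic terms, the
linear parts of the components are multiples of $x,y,z$ in some order, and the
multipliers have product $1$. By the terms in $xy$, $yz$, $zx$, the constant
parts vanish. By the terms in $x^2,y^2,z^2$, the multipliers are $\pm1$ and the
third component is $\pm z$. Hence $\gamma\in F$.
\end{proof}

\subsection{Null Sets}\label{SS:null}
At a critical point of $\kappa$ we have $2x^2=2y^2=xyz=-2z^2$, so the origin
is the only one. Thus $S_c\setminus\{0\}$ is a smooth surface, and its null
sets are those of any smooth positive area element, such as the invariant one.
The origin counts as null. Since $\Gamma$ is countable and acts by
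diffeomorphisms fixing the origin, the $\Gamma$-orbit of a null set is null.
\emph{Ergodicity} means that every invariant Borel set is null or has null
complement.

On each of the surfaces $y=0$, $z=\text{constant}$, $x=\pm y$ and
$z=-xy/2$, the function $\kappa$ is a nonconstant polynomial in two variables.
These surfaces therefore meet $S_c$ in algebraic sets of dimension at most
one, which are null.

\section{The Orbit of the Fricke Space}\label{S:fricke}

\subsection{The Levels That Meet $\Omega^M$}
Since $\Omega_0^M=\{z<-2,\ \zb<-2\}$, its $H$-orbit is the open set
\[
D=\{\,|z|>2,\ |\zb|>2,\ z\zb>0\,\},
\]
and $\Omega^M=\Gamma D$. Note that $xyz=-z^2-z\zb<0$ on $D$.

\begin{lemma}\label{L:threshold}
The set $\Omega_c^M$ is nonempty exactly when $c<-14$.
\end{lemma}

\begin{proof}
As in \cite{GS}, on $D$ we have $z\zb>4$ and
$x^2+y^2\ge2|xy|=2|z+\zb|>8$, so $\kappa<-14$ by \eqref{E:vieta}. Conversely,
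for $s>2$ the point $(s,s,-s^2/2)$ lies in $\Omega_0^M$. At these points
$\kappa=-2-2s^2-s^4/4$ takes every value below $-14$.
\end{proof}

\subsection{Properness and Freeness}

\begin{prop}\label{P:pingpong}
If $\gamma\in\Gamma\setminus H$, then $\gamma D\cap D=\varnothing$. Moreover
$|z|>2$ throughout $\Omega^M$.
\end{prop}

\begin{proof}
The three sets
\begin{align*}
B_x&=\{\,|z|>2,\ xyz>0,\ |x|>|y|\,\},\\
B_y&=\{\,|z|>2,\ xyz>0,\ |y|>|x|\,\},\\
B_z&=\{\,|z|>2,\ xyz<0,\ z\zb<0\,\}
\end{align*}
are disjoint from $D$ and, like $D$, invariant under sign changes. We claim
that
\begin{gather*}
Q_x(D\cup B_y\cup B_z)\subset B_x,\qquad
Q_y(D\cup B_x\cup B_z)\subset B_y,\\
Q_z(B_x\cup B_y)\subset B_z .
\end{gather*}
For the first inclusion, change signs so that $y>0$ and $z>2$. In each of
$D$, $B_y$, $B_z$ we then have $x<y$, so $\xb=yz-x>y$. The second inclusion
follows by conjugating with $t$. For the third, change signs so that $x,y>0$
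and $z>2$; then $\zb=-xy-z<-2$.

By Lemma~\ref{L:generators}, any $\gamma\notin H$ equals $wh$, where $h\in H$
and $w$ is a nonempty word in the reflections with no two adjacent letters
equal and with rightmost letter $Q_x$ or $Q_y$. Applying the letters one at a
time gives $\gamma D=wD\subset B_x\cup B_y\cup B_z$. Both assertions follow.
\end{proof}

Let $D^*\subset D$ be the open set where $|x|\ne|y|$ and $z\ne\zb$, and put
$\Omega_c^*=\Gamma D^*\cap S_c$. This is open in $S_c$ and invariant. By
\S\ref{SS:null} it has full measure in $\Omega_c^M$.

\begin{cor}\label{C:proper}
The group $\Gamma$ acts properly on $\Omega_c^M$ and freely on $\Omega_c^*$.
\end{cor}

\begin{proof}
A compact set $K\subset\Omega_c^M$ is covered by finitely many translates
$\gamma_iD$. If $\gamma K$ meets $K$, then $\gamma$ lies in one of the finite
sets $\gamma_iH\gamma_j^{-1}$. This is properness.

The stabilizer of a point of $D^*$ lies in $H$. At such a point $|x|$ and
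$|y|$ are distinct and nonzero, so only the trivial signed permutation fixes
$(x,y)$. The stabilizer is thus contained in $\langle Q_z\rangle$, and it is
trivial because $z\ne\zb$.
\end{proof}

\section{Classification of Characters by Euclidean Reduction}
\label{S:classify}

\begin{thm}\label{T:classify}
Let $c<2$. Every $\Gamma$-orbit in $S_c$ meets $\Omega_0^M$, or the slab
$0\le z\le2$, or the plane $y=0$.
\end{thm}

\begin{proof}
Suppose an orbit $\mathcal O$ misses all three sets. It then misses their
$H$-translates, so each of its points lies outside $D$ and has $|z|>2$,
$|\zb|>2$ and $xy\ne0$. In particular $z$ and $\zb$ have opposite signs, and
one of them exceeds $2$. Consider the set
\[
P=\{\,(|x|,|y|):(x,y,z)\in\mathcal O\,\}\subset(0,\infty)^2 ,
\]
which is invariant under exchanging the two entries. We claim that for each
$(x,y)\in P$ there is a pair $(x',y)\in P$ such that
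\begin{equation}\label{E:euclid}
x'<x-2y\qquad\text{or}\qquad (x')^2<y^2-(2-c).
\end{equation}
Indeed, using a sign change and if necessary $Q_z$, we find a point
$(x,y,z)\in\mathcal O$ with $z>2$. Applying $Q_x$ shows that
$(|\xb|,y)\in P$. If $\xb<0$, take $x'=|\xb|=x-yz<x-2y$. If $\xb>0$, take
$x'=\min(x,\xb)$; by \eqref{E:vieta},
\[
(x')^2\le x\xb=y^2-z^2+c+2<y^2-(2-c).
\]
This proves the claim.

Start from any $(x,y)\in P$ and apply \eqref{E:euclid} repeatedly, keeping $y$
fixed. The first entry stays positive, so the first alternative cannot occur
forever. When the second occurs, exchange the entries. We obtain a pair in $P$
whose second entry has square less than $y^2-(2-c)$. Since $2-c$ is a positive
constant, repeating the whole process eventually gives a negative square, a
contradiction.
\end{proof}

\section{Ergodicity of the Modular Group on Characters}\label{S:ergodic}

Fix $c<2$. Then $I=\{z\in(0,2):z^2>c+2\}$ is a nonempty open interval. Let
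\[
E=\{(x,y,z)\in S_c: z\in I\}.
\]
For $0<z<2$ write $z=2\cos\theta$ with $0<\theta<\pi/2$, and use
$\omega=x-e^{i\theta}y$ as a complex coordinate on the $(x,y)$-plane. The
equation of $S_c$ becomes
\begin{equation}\label{E:circle}
|\omega|^2=z^2-c-2 .
\end{equation}
Hence $(z,\arg\omega)$ maps $E$ diffeomorphically onto the product of $I$ with
a circle.

\begin{prop}\label{P:ergodic}
The indicator function $f$ of any $\Gamma$-invariant Borel subset of $S_c$ is
almost everywhere constant on $E$.
\end{prop}

\begin{proof}
The element $tQ_x\colon(x,y,z)\mapsto(y,yz-x,z)$ preserves $z$ and sends
$\omega$ to
\[
y-e^{i\theta}(yz-x)=e^{i\theta}\omega .
\]
For all but countably many $z\in I$ this is an irrational rotation of the
circle \eqref{E:circle}, so $f$ is almost everywhere equal on that circle to
its mean $g(z)$. By Fubini's theorem, $g$ is measurable and $f=g(z)$ almost
everywhere on $E$.

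Fix $z_0\in I$, and let $u_0=(x_0,0,z_0)\in E$, where
$x_0=\sqrt{z_0^2-c-2}>0$. Put $v=z+xy=-\zb$. At $u_0$ we have $v=z_0$, and the
differentials
\[
dz,\qquad dv=dz+x_0\,dy,\qquad d\kappa=2z_0\,dz+x_0z_0\,dy-2x_0\,dx
\]
are independent. Thus $(z,v)$ maps a neighborhood $U\subset E$ of $u_0$
diffeomorphically onto $J\times J$, for some open interval $J\subset I$
containing $z_0$. The map $(x,y,z)\mapsto(x,-y,v)$ is $Q_z$ followed by a sign
change. It preserves $f$ and null sets, and it carries $U$ into $E$. Therefore
\[
g(z)=g(v)\quad\text{for almost every }(z,v)\in J\times J,
\]
and $g$ is almost everywhere constant on $J$. Since $z_0$ was arbitrary and
$I$ is connected, $g$ is almost everywhere constant on $I$.
\end{proof}

\begin{proof}[Proof of Theorem A]
By Proposition~\ref{P:pingpong}, the nonempty open set $\Gamma E$ lies in
$S_c\setminus\Omega_c^M$, which therefore has positive measure. By
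\eqref{E:circle}, a point of $S_c$ with $0<z<2$ either lies in $E$ or has
$x=y=0$. So Theorem~\ref{T:classify} shows that every orbit in
$S_c\setminus\Omega_c^M$ meets $E$ or one of the planes $y=0$, $z=0$, $z=2$.
By \S\ref{SS:null}, the orbits meeting these planes form a null set. Hence
$\Gamma E$ has full measure in $S_c\setminus\Omega_c^M$.

By Proposition~\ref{P:ergodic}, an invariant indicator function is almost
everywhere constant on $E$, and hence on $\Gamma E$. Thus $\Gamma$ is ergodic
on $S_c\setminus\Omega_c^M$ for every $c<2$. Lemma~\ref{L:threshold} and
Corollary~\ref{C:proper} give the remaining assertions.
\end{proof}

\end{document}
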